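# Multiplier Rigidity of Unimodal Maps from a Single Linearizing Chart

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martens and de Melo showed that an $S$-unimodal map whose attractor is a cycle of intervals is determined there, up to smooth conjugacy, by its multipliers. We give an elementary proof. The linearizing coordinate of one periodic point covers a whole interval of the cycle, and in this coordinate the conjugacy is the identity. The proof needs no induced maps, Koebe estimates or invariant measures.

## 1. Introduction

Suppose that a homeomorphism $h$ conjugates two interval maps, $h\circ f=g\circ h$. The maps have the *same multipliers* if
$$Dg^n(h(x))=Df^n(x)\quad\text{whenever } f^n(x)=x .$$

We keep the setting of [MM]. The class $\mathcal U$ consists of the maps $f=\phi\circ q_t$ of $[-1,1]$, where
$$q_t(x)=-2t|x|^\alpha+2t-1,\qquad t\in[0,1],\quad \alpha>1,$$
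and $\phi$ is an increasing $C^3$ diffeomorphism of $[-1,1]$ with negative Schwarzian derivative. The critical exponent $\alpha$ may depend on the map.

Each $f\in\mathcal U$ has an *attractor* $A_f$, which is the limit set $\omega(x)$ of Lebesgue almost every $x$. It is a periodic orbit, a Cantor set equal to $\omega(0)$, or the orbit of a periodic interval [BL], [Ma]. The maps with an attractor of the last kind form the class $\mathcal U_0$. Call $f\in\mathcal U_0$ *exceptional* if $A_f=[-1,1]$ and the boundary fixed point is neutral, $Df(-1)=1$.

**Theorem.** *Let $f,g\in\mathcal U_0$ be conjugate by a homeomorphism $h$ and have the same multipliers. If $f$ is not exceptional, then $h:A_f\to A_g$ is a $C^3$ diffeomorphism. If $f$ is exceptional, then $h$ is a $C^3$ diffeomorphism of $(-1,1)$ and a $C^1$ diffeomorphism of $[-1,1]$.*

This is the theorem of [MM], with $C^3$ in place of $C^2$. The statement in [MM] does not set the exceptional maps apart, but this has to be done: for such a map $h$ can fail to be $C^2$ at the two points $\pm1$. Section 4 gives an example, which plays no part in the proof.

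The proof in [MM] adapts the argument of Shub and Sullivan [SS] for expanding circle maps. It uses the distortion results of [Ma] to induce a Markov map on a set of full measure. It then constructs an invariant density, proves that this density is smooth, and concludes by ergodicity. Li and Shen [LS] obtained further results on multiplier rigidity of unimodal maps; we know their paper only at second hand. Alves, Pinheiro and Pinto [APP] showed how smoothness of a conjugacy spreads from one point and improves to $C^r$. We claim no novelty for the gain in regularity.

Our proof makes one branch of the map linear. The multipliers then determine the derivative of the other branch at corresponding points, and this forces the conjugacy to be the identity. The only results quoted are the local linearization of a repelling fixed point and a topological fact on transitive interval maps. Both are stated in the Appendix. Lebesgue measure enters only through the definition of $A_f$.

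The individual devices have precedents. Periodic orbits that shadow a homoclinic orbit in a linearizing chart are used by Ji and Xie [JX] for rational maps. The division into a linear and a nonlinear case goes back to Sullivan's rigidity theorem for conformal repellers [Su]. Recovering a conjugacy $H$ from an identity $u=v\circ H$ by the inverse function theorem is the method of matching functions of Gogolev and Rodriguez Hertz [GR]. What we add is that for a unimodal map all of this can be done in one chart, where the derivative itself is a matching function.

## 2. Normal Forms

Section 3 will bring a return map of $f$ into the following form.

**Definition 2.1.** Let $\lambda<-1$ and $X=[\lambda,\lambda^2]$. A continuous, topologically mixing map $F:X\to X$ is a *normal form with slope $\lambda$* if

1. $F(x)=\lambda x$ on $[\lambda,1]$;
2. $F$ is $C^2$ with $DF>0$ on $(1,\lambda^2)$.

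A point of $\operatorname{int}X$ is *regular* if its forward orbit avoids the turning point $1$. Such an orbit stays in $\operatorname{int}X$, so every iterate of $F$ is a local $C^2$ diffeomorphism at a regular point.

**Proposition 2.2.** *Let $F$ and $G$ be normal forms with the same slope. Let $H$ be a homeomorphism of $X$ which fixes $0$ and $1$ and satisfies $H\circ F=G\circ H$. Suppose that $DG^n(H(x))=DF^n(x)$ whenever $x$ is regular and $F^n(x)=x$. Then $H$ is the identity.*

Note that $H$ is increasing, preserves $(\lambda,1)$ and $(1,\lambda^2)$, and sends regular points to regular points. Let $Z$ be the set of regular points which are mapped to $0$ by some iterate of $F$. The Proposition rests on two lemmas.

**Lemma 2.3.** *The set $Z$ is dense in $X$.*

*Proof.* Let $J\subset\operatorname{int}X$ be an open interval. By mixing, some $F^n$ takes both signs on $J$. It has finitely many zeros, so it changes sign at one of them, say $x\in J$. If the orbit of $x$ met the turning point, it would do so before time $n$, and $F^n$ would have a local extremum at $x$. Hence $x\in Z$. ∎ (Lemma 2.3)

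**Lemma 2.4.** *$DF=DG\circ H$ on $(1,\lambda^2)$.*

*Proof.* Take $x\in Z$ with $F^n(x)=0$, and let $\psi$ be the local inverse of $F^n$ with $\psi(0)=x$. For large $k$ the map $y\mapsto\psi(\lambda^{-k}y)$ is defined on all of $X$ and sends $X$ into a small neighborhood of $x$. So it has a fixed point $x_k$, and $x_k\to x$.

For $n$ steps the orbit of $x_k$ stays close to that of $x$, and it arrives at $\lambda^{-k}x_k$. Since $\lambda^{-1}\operatorname{int}X=(\lambda,1)$, the next $k$ steps use the linear branch and lead back to $x_k$. Thus $x_k$ is regular and fixed by $F^{n+k}$. The orbit of $H(x_k)$ uses the same branches, so the hypothesis reads
$$\lambda^k\,DF^n(x_k)=\lambda^k\,DG^n(H(x_k)).$$
Cancel $\lambda^k$ and let $k\to\infty$:
$$DF^n(x)=DG^n(H(x)).$$

If $x\in Z\cap(1,\lambda^2)$, then $n\ge1$, and the same identity holds for $F(x)$ with $n-1$ in place of $n$. Dividing the two identities gives $DF(x)=DG(H(x))$. By Lemma 2.3 and continuity this holds on all of $(1,\lambda^2)$. ∎ (Lemma 2.4)

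*Proof of Proposition 2.2.* Suppose first that $DG$ is constant on $(1,\lambda^2)$. By Lemma 2.4, $DF$ is the same constant, and $F(1)=G(1)$ gives $F=G$. The increasing map $H$ then permutes each finite set $F^{-n}(0)$, and so fixes it pointwise. By Lemma 2.3, $H$ is the identity.

Otherwise there is an open interval $J\subset(1,\lambda^2)$ such that $D^2G\neq0$ on $H(J)$. By Lemma 2.4,
$$H|J=(DG|H(J))^{-1}\circ DF,$$
so $H$ is $C^1$ on $J$. Choose $x\in Z\cap J$, with $n$ and $\psi$ as above. Near $0$ we have $H=G^n\circ H\circ\psi$, so $H$ is differentiable at $0$. Since $H$ commutes with the linear branch, every $y\in X$ satisfies
$$H(y)=\lambda^kH(\lambda^{-k}y)\longrightarrow DH(0)\,y\qquad(k\to\infty).$$
Finally $H(1)=1$ gives $DH(0)=1$. ∎ (Proposition 2.2)

## 3. Proof of the Theorem

Let $f,g,h$ be as in the Theorem, and let $\alpha$ and $\beta$ be the critical exponents of $f$ and $g$. The conjugacy fixes the turning point $0$ and the fixed endpoint $-1$. The set $h(A_f)$ is closed, $g$-invariant and has interior, so it contains $A_g$. By symmetry $h(A_f)=A_g$.

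Since $\omega(x)=A_f$ almost everywhere, no periodic orbit attracts an interval. Hence every periodic point $z=f^n(z)$ has multiplier $|\mu|\ge1$, and in particular $0$ is not periodic. If $|\mu|=1$, the negative Schwarzian derivative of $T=f^{2n}$ gives $D^2T(z)\ne0$ or $D^3T(z)<0$. An interior point $z$ would then attract a one-sided neighborhood. Therefore
$$|\mu|>1,\quad\text{unless } z=-1 \text{ and } Df(-1)=1. \tag{1}$$

Some $x\in A_f$ has $\omega(x)=A_f$. So $f$ permutes the components of $A_f$ cyclically, with transitive return maps. By the Mixing Lemma (see the Appendix),
$$A_f=I\cup f(I)\cup\dots\cup f^{N-1}(I),$$
where the closed intervals $f^j(I)$ have disjoint interiors and $R=f^N:I\to I$ is mixing. Either these intervals are the components of $A_f$, or each component consists of two of them, exchanged by $f^{N/2}$.

As $R$ is not monotone, one of the intervals contains $0$ in its interior, and we take it to be $I$. Then $f^{N-j}:f^j(I)\to I$ is a diffeomorphism for $1\le j\le N$, and $0$ is the only critical point of $R$.

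**Lemma 3.1.** *The endpoints of $I$ are $R(0)$ and $R^2(0)$, and $R$ has a unique fixed point $p$ between $0$ and $R(0)$. Put $\lambda=DR(p)$. There is a homeomorphism $\xi:I\to[\lambda,\lambda^2]$, with $\xi(p)=0$ and $\xi(0)=1$, which is a $C^3$ diffeomorphism on $\operatorname{int}I$ and conjugates $R$ to a normal form with slope $\lambda$.*

*Proof.* Reversing the orientation if necessary, assume that $R$ has a maximum at $0$. Write $I=[a,b]$. By mixing, $R$ is onto and maps no proper nondegenerate closed subinterval into itself. So $R(0)=b$. Also $R(b)=a$: otherwise $R(a)=a$, and for $x$ slightly larger than $a$ one of $[a,x]$ and $[x,b]$ would be mapped into itself.

The decreasing branch of $R$ therefore has an inverse $\sigma:I\to[0,b]$, which maps $(a,b)$ onto $(0,b)$ as a $C^3$ diffeomorphism. The nested intersection $\bigcap_n\sigma^n(I)\subset[0,b]$ is an interval which $R$ maps into itself, so it is a single point $p$. This is the only fixed point in $[0,b]$. It lies in $(0,b)$, and $\lambda<-1$ by (1).

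Let $\xi_0$ be a $C^3$ linearizing coordinate for $R$ at $p$ (see the Appendix). Fix $n$ so large that $\sigma^n(I)$ lies in its domain, and put
$$\xi=c\cdot\xi_0\circ\sigma^n,$$
where the constant $c$ is chosen so that $\xi(0)=1$. This map is continuous and injective on $I$, and a $C^3$ diffeomorphism on $(a,b)$. It satisfies $\xi\circ\sigma=\lambda^{-1}\xi$, that is, $\xi\circ R=\lambda\xi$ on $[0,b]$. Hence $\xi(b)=\lambda$ and $\xi(a)=\lambda^2$, and $\xi\circ R\circ\xi^{-1}$ is a normal form. ∎ (Lemma 3.1)

The Lemma also applies to $g^N$ on $h(I)$ and gives a chart $\tilde\xi$. The two slopes agree, being the multipliers of $p$ and $h(p)$. Regular periodic orbits lie where the charts are diffeomorphisms, so the charts do not change their multipliers. Proposition 2.2 now shows that $\tilde\xi\circ h\circ\xi^{-1}$ is the identity:
$$h=\tilde\xi^{-1}\circ\xi\quad\text{on } I .$$
In particular $h$ is a $C^3$ diffeomorphism on $\operatorname{int}I$, which contains the critical point.

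Let $B$ be the set of points at which $h|A_f$ is not a local $C^3$ diffeomorphism, in the one-sided sense at the endpoints of components. Near any $x\neq0$ we can write $h=g^{-1}\circ h\circ f$ with a $C^3$ local inverse of $g$. Since $0\notin B$, it follows that $f(B)\subset B$. As $B$ misses $\operatorname{int}I$, it consists of endpoints of the intervals $f^j(I)$, $1\le j\le N$. By Lemma 3.1 these endpoints are $f^j(0)$ and $f^{j+N}(0)$. So $B$ is finite, and every orbit in $B$ lands on a periodic point $z=f^k(0)\in B$.

**Lemma 3.2.** *The set $B$ contains no periodic point with multiplier $|\mu|>1$.*

*Proof.* Let $z=f^k(0)$ be periodic. Since $0$ is not periodic and $h$ is a diffeomorphism near $0$, there are $c,c'>0$ such that
$$|f^k(x)-z|\sim c|x|^\alpha,\qquad |g^k(h(x))-h(z)|\sim c'|x|^\beta\qquad(x\to0).$$
The points $f^k(x)$ fill a one-sided neighborhood of $z$ in $A_f$. On that side, for some $C>0$,
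$$|h(y)-h(z)|\sim C|y-z|^{\gamma}\quad(y\to z),\qquad \gamma=\beta/\alpha. \tag{2}$$

Now assume $z\in B$ and $|\mu|>1$. Take linearizing coordinates at $z$ and $h(z)$ in which this side and its image are positive. In them $h$ becomes a map $L$ with $L(\mu y)=\mu L(y)$ and $L(y)\sim C'y^\gamma$ as $y\downarrow0$, where $C'>0$. For fixed small $y>0$,
$$L(y)=\mu^{2m}L(\mu^{-2m}y)\sim C'|\mu|^{2m(1-\gamma)}y^\gamma\qquad(m\to\infty).$$
This forces $\gamma=1$ and $L(y)=C'y$ for small $y\ge0$.

If $z$ is an endpoint of a component of $A_f$, this contradicts $z\in B$. Otherwise $z$ is the common endpoint of two intervals exchanged by $f^{N/2}$. Then $z$ has period $N/2$ and $\mu<0$. The relation $L(\mu y)=\mu L(y)$ extends $L(y)=C'y$ to $y<0$, and again $z\notin B$. ∎ (Lemma 3.2)

If $B$ is empty, the Theorem is proved. If not, Lemma 3.2 and (1) show that $Df(-1)=1$, and that every orbit in $B$ lands on $-1$, as does the orbit of $0$. Since $f^{-1}(-1)=\{\pm1\}$ and $f^{-1}(1)\subset\{0\}$, we get $f(0)=1$ and $B\subset\{\pm1\}$. The attractor contains $\pm1$, and it is connected because it contains a fixed point. So $f$ is exceptional, and $h$ is a $C^3$ diffeomorphism of $(-1,1)$.

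It remains to consider $Dh$ at $\pm1$ in this case. The point $-1$ attracts no interval, so the negative Schwarzian derivative forces $D^2f(-1)>0$. A backward orbit $y_m\downarrow-1$ therefore satisfies $y_m+1\sim\mathrm{const}/m$. The same holds for $g$ and $h(y_m)$, so (2) gives $\alpha=\beta$. Consequently, for $k=1,2$,
$$Dh(f^k(x))=\frac{Dg^k(h(x))\,Dh(x)}{Df^k(x)}$$
has a finite nonzero limit as $x\to0$. Thus $h$ is a $C^1$ diffeomorphism of $[-1,1]$. ∎ (Theorem)

The conjugacy is as smooth as the linearizing coordinates. If the diffeomorphisms $\phi$ of $f$ and $g$ are $C^r$ with $r\ge3$, the same proof gives the Theorem with $C^r$ in place of $C^3$. On the attractor, this is the regularity conjectured in [MM].

## 4. The Exceptional Case

The treatment of endpoints in [MM] assumes $f^3(0)\in\operatorname{int}A_f$, which fails when $f(0)=1$. Lemma 3.2 covers this situation if $Df(-1)>1$. If $Df(-1)=1$, smoothness can be lost. The reason is that a $C^1$ conjugacy can change the residue of a parabolic germ, while a $C^2$ conjugacy cannot; see [EN].

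**Proposition 4.1.** *There are exceptional maps $f,g\in\mathcal U_0$ with critical exponent $4$ and the same multipliers, whose conjugacy is not $C^2$ at $\pm1$.*

*Proof.* Let $\kappa>1$ solve $e^{2\kappa}=1+16\kappa$, and put
$$\phi(u)=-1+\frac{e^{\kappa(u+1)}-1}{8\kappa},\qquad f(x)=\phi(1-2x^4).$$
Then $S\phi=-\kappa^2/2$, $f(0)=1$, $Df(-1)=1$ and $D^2f(-1)=8\kappa-3>0$. By Singer's theorem [MS], a periodic attractor would attract $0$ or an endpoint. All three points land on $-1$, which is topologically repelling, so there is no periodic attractor. Nor is $\omega(0)$ a Cantor set. Hence $f\in\mathcal U_0$. As in Section 3, $A_f$ contains $0$, hence $\pm1$, and so $A_f=[-1,1]$.

Let $\eta_\varepsilon(y)=y+\varepsilon y^2\ln y$ for small $y\ge0$. We construct an odd map $h_\varepsilon$. Near $\pm1$ set
$$h_\varepsilon(\pm(1-y))=\pm(1-\eta_\varepsilon(y)).$$
Near $0$ write $1-f(x)=\chi(x^4)$, where $\chi$ is an analytic local diffeomorphism fixing $0$. Let $h_\varepsilon(x)$ have the sign of $x$ and satisfy
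$$\chi(h_\varepsilon(x)^4)=\eta_\varepsilon(\chi(x^4)).$$
This says that $f\circ h_\varepsilon=h_\varepsilon\circ f$ near $0$. Explicitly,
$$h_\varepsilon(x)=x\,\Theta\big(x^4,\ \varepsilon\chi(x^4)\ln\chi(x^4)\big)^{1/4},\qquad \Theta(v,w)=\frac{\chi^{-1}((1+w)\chi(v))}{v}.$$
Here $\Theta$ is analytic and $\Theta(v,0)=1$. Since $x^4\ln|x|$ is $C^3$, the map $h_\varepsilon$ is $C^3$ near $0$, and there it tends to the identity in $C^3$ as $\varepsilon\to0$.

Join these local maps to the identity with a fixed even cutoff function. For small $\varepsilon\ne0$ the result is an odd $C^1$ diffeomorphism $h_\varepsilon$ of $[-1,1]$ which is not $C^2$ at $\pm1$. It tends to the identity in $C^3$ on compact subsets of $(-1,1)$. The map $g_\varepsilon=h_\varepsilon\circ f\circ h_\varepsilon^{-1}$ is even and equals $f$ on a fixed neighborhood of $0$.

*Claim. The map $g_\varepsilon$ is $C^3$ on $[-1,1]$ and tends to $f$ in $C^3$.*

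Only a neighborhood of $-1$ needs attention. In the coordinate $y=x+1$ the map $f$ is an analytic function $P(y)=y+a_2y^2+a_3y^3+\cdots$. Put $Q_\varepsilon(y)=y+a_2y^2+(a_3+\varepsilon a_2)y^3$. The expansions of $\eta_\varepsilon\circ P$ and $Q_\varepsilon\circ\eta_\varepsilon$ both begin with
$$y+a_2y^2+(a_3+\varepsilon a_2)y^3+\varepsilon(y^2+2a_2y^3)\ln y .$$
Their difference has the form $E_\varepsilon(y)=y^4\sum_{i=0}^3e_i(\varepsilon,y)\ln^iy$, with analytic $e_i$. In this coordinate
$$g_\varepsilon=Q_\varepsilon+E_\varepsilon\circ\eta_\varepsilon^{-1}.$$
The first three derivatives of $\eta_\varepsilon^{-1}$ are $O(1)$, $O(|\ln y|)$ and $O(1/y)$. So $E_\varepsilon\circ\eta_\varepsilon^{-1}$ and its first three derivatives are $O(y|\ln y|^3)$, uniformly in $\varepsilon$. Together with the $C^3$ convergence away from $y=0$, this proves the Claim.

It follows that $g_\varepsilon(x)=\phi_\varepsilon(1-2x^4)$, where $\phi_\varepsilon=\phi$ near $1$ and $\phi_\varepsilon\to\phi$ in $C^3$. Hence $g_\varepsilon\in\mathcal U$ for small $\varepsilon$. The $C^1$ diffeomorphism $h_\varepsilon$ preserves null sets and multipliers, so $g=g_\varepsilon$ has the required properties. ∎ (Proposition 4.1)

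## Appendix

The Schwarzian derivative is $Sf=D^3f/Df-\frac32(D^2f/Df)^2$. For $f\in\mathcal U$, every iterate has negative Schwarzian derivative away from its critical points.

A continuous map $T$ of a compact interval is *transitive* if the limit set of some point is the whole interval. It is *topologically mixing* if, for all nonempty open sets $U$ and $V$, the image $T^n(U)$ meets $V$ for all large $n$. The following purely topological result is due to Barge and Martin; see [R, Chapter 2].

**Mixing Lemma.** *Let $T:[a,b]\to[a,b]$ be continuous and transitive. Either $T$ is mixing, or there is $c\in(a,b)$ such that $T$ exchanges $[a,c]$ and $[c,b]$ and $T^2$ is mixing on each of them.*

The next result is Sternberg's theorem [St], in the form without loss of derivatives [N, Theorem 3.6.2]. We include the short proof, which also applies on a one-sided neighborhood when $\mu>1$.

**Linearization Lemma.** *Let $T$ be $C^r$, $r\ge2$, near a fixed point $p$ with multiplier $\mu$, $|\mu|>1$. There is a local $C^r$ diffeomorphism $\xi_0$ with $\xi_0(p)=0$ and $\xi_0\circ T=\mu\,\xi_0$.*

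*Proof.* Take $p=0$. Let $\sigma$ be the local inverse of $T$, on a small interval where it is a contraction. The function $u=\ln(\mu D\sigma)$ is $C^{r-1}$ and vanishes at $0$, and
$$\mu^nD\sigma^n=\exp\sum_{j<n}u\circ\sigma^j .$$
Suppose that $\sigma^n\to0$ exponentially in $C^s$ for some $s\le r-1$, as is true for $s=0$. Then so does $u\circ\sigma^n$, and the right side converges in $C^s$ to a positive function. Hence $\sigma^n\to0$ exponentially in $C^{s+1}$. By induction, $\mu^n\sigma^n$ converges in $C^r$ to a diffeomorphism $\xi_0$, and $\xi_0\circ\sigma=\mu^{-1}\xi_0$. ∎
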